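# A Short Proof that Type **4** is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of Wood's theorem that no algorithm decides, given a finite algebra, whether type **4** occurs in the variety it generates.

## 1 Introduction

From a Turing machine $\mathcal T$ we build a finite algebra $\mathbf D(\mathcal T)$ with finitely many operations, and prove that $\mathbf 4\in\mathrm{typ}\{V(\mathbf D(\mathcal T))\}$ if and only if $\mathcal T$ halts on the blank tape. An occurrence of type **4** in a finitely generated variety can always be found by searching through its finite members. So the problem of detecting type **4** is recursively equivalent to the Halting Problem.

The theorem is due to Wood [7], who adapted a construction of McKenzie for type **3**; see also their joint paper [4]. In [7] a halting computation *creates* a join operation, and most of the work lies in recovering that computation from an arbitrary subdirectly irreducible algebra of type **4**. Here an endless computation *destroys* type **4**. A majority polynomial on a pair $\{a,b\}$ hands us a finite workspace. A machine that does not halt uses up this workspace, and that yields a polynomial exchanging $a$ and $b$. No analysis of subdirectly irreducible algebras is needed.

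Running a machine in a direct power, with an absorbing element to mark errors, is McKenzie's method [3]. From [7] we take the use of operations that raise type **4** to type **3**, and the way of locating a trace in Section 4. Storing a counter as a number of coordinates follows Maróti [2] and Moore [6], and our machine operations resemble Moore's.

We need only the basics of tame congruence theory [1]. Let $\alpha\prec\beta$ be congruences of a finite algebra $\mathbf K$. A *minimal set* is minimal among the images $e(K)$ of unary polynomials with $e(\beta)\not\subseteq\alpha$. A *trace* is an intersection of a minimal set with a $\beta$-class that does not lie in a single $\alpha$-class. Each minimal set contains a trace. We use two standard facts.

**(A)** Passing to a quotient preserves types [1, Corollary 5.3]. Hence, for finite $\mathbf D$, we have $\mathbf 4\in\mathrm{typ}\{V(\mathbf D)\}$ iff some subalgebra of a finite power of $\mathbf D$ has a prime quotient of type **4**.

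**(B)** The type of $\langle\alpha,\beta\rangle$ is **4** iff some trace is a two-element set $\{a,b\}$ on which the polynomials preserving it induce exactly the monotone operations of the chain $a<b$. This is the definition of the type together with [1, Lemma 4.17].

## 2 What are Counter Machines?

A counter machine has states $0,\dots,k$ and counters $1,\dots,r$ holding natural numbers. State $0$ is the halting state. Every other state has one instruction, of one of two kinds:

- $\mathrm{inc}(j,i')$: add one to counter $j$ and go to state $i'$.
- $\mathrm{dec}(j,i',i'')$: if counter $j$ is positive, subtract one and go to state $i'$; otherwise go to state $i''$.

From $\mathcal T$ one can compute a counter machine that, started with zero counters, halts iff $\mathcal T$ does [5, Chapters 11 and 14]. Add a new counter that is incremented before each instruction. Then number the states so that the machine starts in state $2$, reserving state $1$ for a loop that empties counter $1$. We may therefore assume:

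1. The instruction of state $1$ is $\mathrm{dec}(1,1,2)$, and no other instruction leads to state $1$.
2. In the run from state $2$ with zero counters, the sum of the counters is bounded iff $\mathcal T$ halts.

We play the machine as a game with $n\ge1$ *tokens* and *boxes* $0,\dots,r$. Box $j\geq1$ represents counter $j$, and box $0$ is a reserve. A *position* is a pair $(i,f)$, where $i$ is a state and $f:\{1,\dots,n\}\to\{0,\dots,r\}$ places the tokens. There are two kinds of rules, both applicable only in state $i$:

- The *transfer* $(i,j\to j',i')$ moves any one token from box $j$ to box $j'$ and changes the state to $i'$.
- The *test* $(i,j,i')$ changes the state to $i'$, provided box $j$ is empty.

An instruction $\mathrm{inc}(j,i')$ of state $i$ contributes the rule $(i,0\to j,i')$. An instruction $\mathrm{dec}(j,i',i'')$ contributes the rules $(i,j\to0,i')$ and $(i,j,i'')$.

Play begins in state $1$ with all tokens in box $1$. A position is *reachable* if it occurs in some play. It is *exhausted* if its state is not $1$ and box $0$ is empty.

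**Lemma 2.1** *If $\mathcal T$ halts, then for some $n\geq 1$ no reachable position is exhausted. If $\mathcal T$ does not halt, then for every $n\geq 1$ some reachable position is exhausted.*

Proof: The first $n+1$ moves put all tokens in box $0$ and enter state $2$. State $1$ never recurs. From then on each move performs the next step of the run in (2), and that step can be performed whenever box $0$ is nonempty. If $\mathcal T$ halts, take $n$ larger than every sum of counters in the run. If $\mathcal T$ does not halt, the sum eventually equals $n$, and box $0$ is then empty. •

## 3 The Algebra $\mathbf D(\mathcal T)$

### 3.1 The Universe of $\mathbf D(\mathcal T)$

The universe of $\mathbf D=\mathbf D(\mathcal T)$ consists of an element $\bot$, two *signals* $\mathsf{go}$ and $\mathsf{stay}$, and all triples $(i,\ell,\varepsilon)$, where $i$ is a state, $\ell$ is a box and $\varepsilon\in\{0,1\}$. We call $(i,\ell)$ the *shape* of the triple and $\varepsilon$ its *bit*.

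A vector in $D^X$ is *proper* if all its entries are triples. We then write it as $[s,\varepsilon]$, where $s$ is its vector of shapes and $\varepsilon$ is its vector of bits. The constant shape $(1,1)$ is denoted by $\iota$.

### 3.2 The Operations of $\mathbf D(\mathcal T)$

**Every value not listed below is $\bot$.** In particular, $\bot$ is absorbing for every operation, and no operation takes a signal as a value.

There is one *machine operation* for each rule. For a transfer $\rho=(i,j\to j',i')$ it is given by

$$F_\rho\big((i,\ell,\varepsilon),\mathsf{stay}\big)=(i',\ell,\varepsilon)\quad\text{for every }\ell,\qquad F_\rho\big((i,j,\varepsilon),\mathsf{go}\big)=(i',j',\varepsilon).$$

For a test $\rho=(i,j,i')$ it is given by

$$Z_\rho\big((i,\ell,\varepsilon)\big)=(i',\ell,\varepsilon)\quad\text{for }\ell\ne j.$$

There are also two *restart operations*, where maj is majority and $+$ is addition modulo $2$:

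$$M\big((i,\ell,\varepsilon),(i,\ell,\eta),(i,\ell,\delta)\big)=\big(1,1,\mathrm{maj}(\varepsilon,\eta,\delta)\big)\quad\text{for }i\ne1,$$

$$S\big((i,\ell,\varepsilon),(i,\ell,\eta),(i,\ell,\delta)\big)=(1,1,\varepsilon+\eta+\delta)\quad\text{for }i\ne1\text{ and }\ell\ne0.$$

This completes the definition of $\mathbf D$, which is clearly computable from $\mathcal T$.

### 3.3 Routes

Let $\mathbf K\le\mathbf D^X$. A *step* of $\mathbf K$ is one of the maps

$$F_\rho(x,c)\ \ (c\in K),\qquad Z_\rho(x),\qquad M(x,x,x),\qquad S(x,x,x)$$

on $D^X$. A *route* is a composition of steps, possibly empty. Every route restricts to a polynomial of $\mathbf K$.

Steps neither read nor change bits. So if a route sends one vector of shape $s$ to a proper vector of shape $s'$, then it sends $[s,\varepsilon]$ to $[s',\varepsilon]$ for every $\varepsilon$. We then say that it *leads from $s$ to $s'$*.

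**Lemma 3.1** *Let $\pi:X\to\{1,\dots,n\}$ be any map. Suppose that $K$ contains the vectors $c_1,\dots,c_n$ given by*

$$c_h(t)=\begin{cases}\mathsf{go}&\text{if }\pi(t)=h,\\ \mathsf{stay}&\text{otherwise.}\end{cases}\tag{$*$}$$

*Then for each reachable position $w=(i,f)$ with $n$ tokens, some route leads from $\iota$ to the shape $s_w$ defined by $s_w(t)=(i,f(\pi(t)))$.*

Proof: The starting position has shape $\iota$. If a transfer $\rho$ of token $h$ changes $w$ to $w'$, then $F_\rho(x,c_h)$ leads from $s_w$ to $s_{w'}$. If a test $\rho$ changes $w$ to $w'$, then $Z_\rho(x)$ does. •

## 4 If $\mathcal T$ Halts

**Theorem 4.1** *If $\mathcal T$ halts, then $\mathbf 4\in\mathrm{typ}\{V(\mathbf D)\}$.*

Example: Suppose that state $2$ has the instruction $\mathrm{inc}(1,0)$. With two tokens, one play passes through the shapes

$$\binom{(1,1)}{(1,1)}\to\binom{(1,0)}{(1,1)}\to\binom{(1,0)}{(1,0)}\to\binom{(2,0)}{(2,0)}\to\binom{(0,1)}{(0,0)}.$$

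From either of the last two, $M$ returns us to the first and takes a majority of bits. The operation $S$ produces an entry $\bot$, because a token remains in box $0$.

In general, use Lemma 2.1 to choose $n$ for which no reachable position is exhausted. Let $X=\{1,\dots,n\}$, let $\pi$ be the identity, and define $c_h$ and $s_w$ as in Lemma 3.1. Let $J$ be the set of all vectors in $D^X$ with an entry $\bot$. Writing $0$ and $1$ also for the constant bit vectors, put

$$K=J\cup\{c_1,\dots,c_n\}\cup\{[s_w,0],\,[s_w,1]: w\text{ is reachable}\},$$

and let $a=[\iota,0]$ and $b=[\iota,1]$.

Let $\theta$ be the equivalence relation on $K$ whose only nontrivial class is $J$. Let $\psi$ be the one whose nontrivial classes are $J$ and the pairs $\{[s_w,0],[s_w,1]\}$.

**Lemma 4.1** *The set $K$ is a subuniverse of $\mathbf D^X$, and $\theta$ and $\psi$ are congruences of $\mathbf K$. On $K$, all values of $S$ lie in $J$, and all values of $M$ lie in $J\cup\{a,b\}$.*

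Proof: A basic operation applied to members of $K$ gives a member of $J$, except in three cases:

- $F_\rho([s_w,\varepsilon],c_h)=[s_{w'},\varepsilon]$, when the transfer $\rho$ of token $h$ changes $w$ to $w'$.
- $Z_\rho([s_w,\varepsilon])=[s_{w'},\varepsilon]$, when the test $\rho$ changes $w$ to $w'$.
- $M([s_w,\varepsilon],[s_w,\eta],[s_w,\delta])=[\iota,\mathrm{maj}(\varepsilon,\eta,\delta)]$, when the state of $w$ is not $1$.

A value of $S$ outside $J$ would require an exhausted reachable position. Thus $K$ is a subuniverse, and the ranges are as stated. Since $J$ is absorbing, $\theta$ is a congruence. The bits affect neither which case applies nor the resulting shape, so $\psi$ is a congruence too. •

**Lemma 4.2**

1. *Some polynomial $m(x,y,z)$ of $\mathbf K$ has range in $J\cup\{a,b\}$ and is the majority operation on $\{a,b\}$.*
2. *The polynomials of $\mathbf K$ preserving $\{a,b\}$ induce exactly the monotone operations of $a<b$.*

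Proof: Lemma 3.1 gives a route $\tau$ from $\iota$ to the shape of a position in state $2$. For (1), take $m(x,y,z)=M(\tau(x),\tau(y),\tau(z))$.

Majority and the two constants generate all monotone operations on $\{a,b\}$. For the converse, order $D$ by $(i,\ell,0)<(i,\ell,1)$, with no other strict inequalities. Every basic operation except $S$ is monotone, and $a<b$ coordinatewise. A polynomial whose expression contains $S$ has all its values in $J$. So a polynomial preserving $\{a,b\}$ does not contain $S$, and is monotone. •

Proof of Theorem 4.1: Since $(a,b)\in\psi-\theta$, there are congruences $\theta\le\alpha\prec\beta\le\psi$ with $(a,b)\in\beta-\alpha$. The polynomial $e(x)=m(x,x,x)$ fixes $a$ and $b$. Hence $e(K)$ contains an $\langle\alpha,\beta\rangle$-minimal set, and therefore a trace $N\subseteq J\cup\{a,b\}$.

This trace lies within one $\psi$-class but not within one $\theta$-class, so $N=\{a,b\}$. By Lemma 4.2(2) and (B), the type of $\langle\alpha,\beta\rangle$ is **4**. •

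## 5 If $\mathcal T$ does not Halt

**Theorem 5.1** *If $\mathcal T$ does not halt, then $\mathbf 4\notin\mathrm{typ}\{V(\mathbf D)\}$.*

Suppose that type **4** occurs. By (A) and (B), there are a finite set $X$, a subalgebra $\mathbf K\le\mathbf D^X$ and distinct $a,b\in K$ such that

- some polynomial $m(x,y,z)$ is the majority operation on $\{a,b\}$;
- no unary polynomial exchanges $a$ and $b$.

We use only these two properties. Fix an expression for $m$. All three variables must occur in it.

Since $\bot$ is absorbing, the equations $m(a,a,b)=a$ and $m(a,b,b)=b$ show that $a$ and $b$ equal $\bot$ at the same coordinates. Project $\mathbf K$ onto the remaining coordinates. Both properties survive: a polynomial exchanging the images of $a$ and $b$ contains its variable, so any lift of it to $\mathbf K$ returns $\bot$ at the deleted coordinates and exchanges $a$ and $b$. We may thus assume that $a$ and $b$ have no entry $\bot$.

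**Lemma 5.1** *The vectors $a$ and $b$ are proper and have the same shape $s$. There are a route $\sigma$ from $s$ to $\iota$ that ends with a restart step, and a route $\tau$ from $\iota$ to $s$.*

Proof: Give the variables values in $\{a,b\}$. The value of $m$ has no entry $\bot$, so the same holds for every subexpression. No basic operation takes a signal as a value, so $a=m(a,a,a)$ and $b=m(b,b,b)$ are proper.

The second argument of each $F_\rho$ in $m$ must be a vector of signals. It can be neither a variable nor the output of an operation, so it is a constant. Each machine operation in $m$ therefore has variables in at most one argument. Since $m$ has more than one variable, some variable occurs inside a restart operation. By symmetry we may assume that it is $x$.

Follow the path from this occurrence of $x$ to the root of the expression, and replace each operation on the path by the corresponding step. This gives a route $\kappa$ containing a restart step. Each operation on the path returns a proper vector, and the corresponding step leads from the shape of the argument on the path to the shape of that vector. By induction, $\kappa$ leads from the shape of $a$ to the shape of $m(a,y,z)$, for all $y,z\in\{a,b\}$.

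Taking $y=z=a$ and then $y=z=b$, we see that $a$ and $b$ have the same shape $s$, and that $\kappa$ leads from $s$ to $s$. Cut $\kappa$ immediately after a restart step to obtain $\sigma$ and $\tau$. •

**Lemma 5.2** *For some $n\ge1$ and some $\pi:X\to\{1,\dots,n\}$, the vectors $(*)$ belong to $K$.*

Proof: Follow $\tau$ and then $\sigma$, starting from $\iota$. No entry $\bot$ ever appears. In state $1$, the only operations that can avoid $\bot$ are the operation $F$ of the transfer $(1,1\to0,1)$ and the operation $Z$ of the test $(1,1,2)$. The first of these keeps us in state $1$. Since our route contains a restart step, it must begin

$$F(x,c_1),\ \dots,\ F(x,c_n),\ Z(x)$$

for some $n\geq 0$ and some vectors of signals $c_1,\dots,c_n\in K$.

Fix $t\in X$. The box at coordinate $t$ is initially $1$. A signal $\mathsf{stay}$ leaves it alone, and the first $\mathsf{go}$ changes it to $0$. A second $\mathsf{go}$ would make $F$ return $\bot$, and the absence of any $\mathsf{go}$ would make $Z$ return $\bot$. So $c_h(t)=\mathsf{go}$ for exactly one $h$, which we call $\pi(t)$. Finally, $n\ge1$ because $X$ is nonempty. •

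Proof of Theorem 5.1: Take $n$ and $\pi$ from Lemma 5.2. Since $\mathcal T$ does not halt, Lemma 2.1 gives an exhausted reachable position $w$ with $n$ tokens. By Lemma 3.1, some route $\lambda$ leads from $\iota$ to $s_w$. Every entry $(i,\ell)$ of $s_w$ has $i\ne1$ and $\ell\ne0$, as $S$ requires.

Write $a=[s,\varepsilon]$ and $b=[s,\delta]$, and consider the polynomial

$$p(x)=\tau\Big(S\big(\lambda\sigma(a),\ \lambda\sigma(x),\ \lambda\sigma(b)\big)\Big).$$

For $[s,\eta]\in K$ we have

$$p([s,\eta])=\tau\big([\iota,\varepsilon+\eta+\delta]\big)=[s,\varepsilon+\eta+\delta].$$

Thus $p(a)=b$ and $p(b)=a$, a contradiction. •

**Remark.** The algebras of [7] have a semilattice operation, and ours can be given one. Put $(i,\ell,\varepsilon)\wedge(i,\ell,\delta)=(i,\ell,\min(\varepsilon,\delta))$, put $c\wedge c=c$ for each signal $c$, and let all other meets be $\bot$. This operation is monotone and preserves the $K$, $\theta$ and $\psi$ of Section 4, so that section remains valid.

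In Section 5 only the proof of Lemma 5.1 changes. A subexpression with a signal entry must be built from $\wedge$ alone, with signals at all its leaves in that coordinate. Now $m$ is not built from $\wedge$ alone, since $m(a,a,b)\neq m(a,b,b)$. So $a$ and $b$ are proper, and the second argument of each $F_\rho$ contains no variable. The path argument, with $\wedge$ contributing no step, applies to any occurrence of $x$ and shows that $a$ and $b$ have the same shape. If no variable occurred inside a restart operation, the bit vector of $m(x,y,z)$ would be the minimum of those of $x,y,z$ and a fixed bit vector. This would again give $m(a,a,b)=m(a,b,b)$. Hence some path meets a restart operation, and the proof ends as before.

## References

[1] D. Hobby and R. McKenzie, *The Structure of Finite Algebras*, Contemporary Mathematics 76, American Mathematical Society, 1988.

[2] M. Maróti, *On the (un)decidability of a near-unanimity term*, Algebra Universalis 57 (2007), 215–237.

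[3] R. McKenzie, *The residual bound of a finite algebra is not computable*, Internat. J. Algebra Comput. 6 (1996), 29–48.

[4] R. McKenzie and J. Wood, *The type set of a variety is not computable*, Internat. J. Algebra Comput. 11 (2001), 89–130.

[5] M. Minsky, *Computation: Finite and Infinite Machines*, Prentice-Hall, 1967.

[6] M. Moore, *Finite degree clones are undecidable*, arXiv:1811.05056.

[7] J. Wood, *Type 4 is not computable*, arXiv:math/9611224.
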